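\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\oX}{\overline{X}}

\begin{document}

\title{Le Cam distance between discretely observed stable driven SDEs and a Gaussian experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent
\textbf{Abstract.} A stochastic differential equation in $\R^d$ with additive $\alpha$-stable noise, $1<\alpha<2$, is observed at $n$ equidistant times of $[0,1]$. Its drift is unknown and ranges over a H\"older ball of exponent $\beta$. We compare this experiment with the continuous observation of an equation having the same drift, observed jumps and a Brownian noise of size $n^{1/2-1/\alpha}$. The two experiments are globally asymptotically equivalent if and only if $\beta>1-\alpha/2$, in every dimension. For $1-\alpha/2<\beta\le\alpha/2$ we find the exact polynomial order of their Le Cam distance. The equivalence extends to locally stable noise, and it yields the pointwise minimax rate for the drift on a fixed time interval.

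\noindent
\textbf{MSC 2020}. 62B15, 62M05, 60H10, 60G52, 60F17.

\noindent
\textbf{Key words}: asymptotic equivalence, Le Cam distance, stable process, stochastic differential equation, nonparametric estimation, strong approximation.
\end{quote}

\section{Introduction}

Let $(X_t)_{t\in[0,1]}$ be the $\R^d$-valued solution of
\begin{equation}\label{E:SDE}
X_t=x_0+\int_0^t b(X_s)\,ds+L_t,
\end{equation}
where $L$ is a stable or locally stable L\'evy process of index $\alpha\in(1,2)$. We denote by $\mathcal E_n$ the statistical experiment in which $(X_{i/n})_{0\le i\le n}$ is observed and $b$ is unknown. In contrast with the Brownian case, the drift can be recovered although the time horizon is fixed. For parametric drifts the optimal rate is $n^{1/\alpha-1/2}$, see Cl\'ement and Gloter \cite{CG15} and Cl\'ement, Gloter and Nguyen \cite{CGN}. Estimators are studied by Masuda \cite{Mas} and by Kulyk and Masuda \cite{KM}.

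The likelihood of $\mathcal E_n$ is not explicit. For $d=1$ and smooth coefficients, Cl\'ement \cite{Cle} proved that the whole sample is close in total variation to an Euler type scheme, and observed that this makes the two experiments asymptotically equivalent. That work is our starting point. It reduces $\mathcal E_n$ to a nonlinear autoregression with stable innovations. Over an infinite dimensional class of drifts, however, the autoregression is hardly easier to analyse than the equation itself.

The usual goal of asymptotic equivalence is a Gaussian experiment. It was reached by Brown and Low \cite{BL} for Gaussian regression, by Nussbaum \cite{Nus} for density estimation, and by Grama and Nussbaum \cite{GN1} for regression with other error laws. These one-dimensional results need a H\"older exponent above $1/2$, and this restriction cannot be removed in general (Brown and Zhang \cite{BZ}). For Brownian diffusions we refer to Milstein and Nussbaum \cite{MN}, Genon-Catalot and Lar\'edo \cite{GL}, and Dalalyan and Rei\ss{} \cite{DR}, where the required smoothness grows with the dimension. Mariucci \cite{Mar} treats the L\'evy density of a L\'evy process. The closest result for dependent data with non-Gaussian innovations is due to Grama and Neumann \cite{GNe}. It concerns stationary scalar autoregressions with a smooth autoregression function. We know of no nonparametric Gaussian approximation for a pure jump equation such as \eqref{E:SDE}.

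We compare $\mathcal E_n$ with the experiment $\mathcal G_n[J]$ in which one observes the whole path of
\begin{equation}\label{E:Y}
Y_t=x_0+\int_0^t b(Y_s)\,ds+J_t+\varepsilon_nW_t,\qquad \varepsilon_n=\I^{-1/2}\,n^{1/2-1/\alpha}.
\end{equation}
Here $W$ is a Brownian motion, $J$ is an independent pure jump L\'evy process, and $\I$ is the Fisher information for location of the stable law. The process $J$ can be read off the path and is ancillary. Given $J$, the model is a small noise diffusion, and its log-likelihood is an explicit quadratic form in $b$.

Let $b$ range over a H\"older ball of exponent $\beta$. Our results are as follows.
\begin{itemize}
\item For stable $L$, and $J$ obtained from $L$ by an explicit correction of the jumps of size about $n^{-1/\alpha}$, the Le Cam distance between $\mathcal E_n$ and $\mathcal G_n[J]$ tends to zero \emph{if and only if} $\beta>1-\alpha/2$. For $1-\alpha/2<\beta\le\alpha/2$ it equals $n^{-(\beta-1+\alpha/2)/\alpha+o(1)}$ (Theorem \ref{T:main}). The threshold is smaller than $1/2$ and does not depend on $d$.
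\item The equivalence persists for locally stable noise and unbounded drifts. If $\beta>2/(2+\alpha)$, in particular for Lipschitz drifts, one can take $J=L$ (Theorem \ref{T:ext}). Sampling at frequency $n$ then has the same statistical effect as adding the noise $\varepsilon_nW$ to the equation and observing it continuously.
\item The minimax rate for estimating $b(x_0)$ is $\varepsilon_n^{2\beta/(2\beta+\min(d,\alpha))}$ (Corollary \ref{C:minimax}).
\end{itemize}
We do not treat $\alpha\le1$ or a state dependent scale coefficient.

The main obstacle is that the design points $X_{i/n}$ are built from the noise that has to be replaced. We keep fixed a skeleton made of one observation out of $n^\eta$, with $\eta$ small. Given the skeleton, the pieces of path between its points are independent. The skeleton also provides a preliminary estimator, so no sample splitting is needed. The scores of the pieces are then coupled with Gaussian variables by a dyadic construction in time. The cost of this coupling depends only on the oscillations of $t\mapsto b(X_t)$, which is why the dimension plays no role.

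Section \ref{S:prelim} sets the notation and treats the Euler scheme. Section \ref{S:block} states the Gaussian approximation of block experiments. The main theorems, including the lower bound, are proved from it in Section \ref{S:main}. Section \ref{S:coupling} contains the coupling and the proof of the result of Section \ref{S:block}.

\section{Preliminary results and notation}\label{S:prelim}

We write $d_{TV}(P,Q)=\sup_A|P(A)-Q(A)|$ and $H(P,Q)=\|\sqrt{dP}-\sqrt{dQ}\|_2$. The relative entropy and the chi-square divergence are $\KL(P|Q)$ and $\chi^2(P|Q)$. We use the inequalities $d_{TV}\le H$ and $2d_{TV}^2\le\KL\le\chi^2$, the subadditivity of $H^2$ over products, and the chain rule for $\KL$.

For experiments $\mathcal E=(P_b)$ and $\mathcal G=(Q_b)$ with the same parameter set, let
$$
\delta(\mathcal E,\mathcal G)=\inf_K\sup_b d_{TV}(KP_b,Q_b),\qquad
\Delta(\mathcal E,\mathcal G)=\max\{\delta(\mathcal E,\mathcal G),\delta(\mathcal G,\mathcal E)\},
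$$
where $K$ runs over Markov kernels. For losses with values in $[0,1]$, minimax and Bayes risks in the two experiments differ by at most $\Delta$, see \cite{LY}.

Let $S$ be the stable process with $\E e^{iu\cdot S_t}=e^{-t|u|^\alpha}$, $1<\alpha<2$. Let $\nu$ be its L\'evy density, $q_t$ the density of $S_t$, $\varphi=q_1$, and $\I=d^{-1}\int|\nabla\varphi|^2/\varphi$. It is classical (see \cite{BG,BJ}) that $\varphi$ is positive and that $\log\varphi$ has bounded first and second derivatives. Therefore
\begin{equation}\label{E:stable}
|\nabla q_t|\le Ct^{-1/\alpha}q_t,\qquad \KL(\varphi\,|\,\varphi(\cdot-u))\le C|u|^2.
\end{equation}
We also use $\E\sup_{s\le t}|S_s|^p=C_pt^{p/\alpha}$ for $p<\alpha$. The noise in \eqref{E:SDE} satisfies one of the following assumptions.

\medskip
{\bf S} : $L=S$.

{\bf LS} : $L$ is a symmetric L\'evy process without Gaussian part, with L\'evy density $g\nu$, where $g$ is even, positive and $\int(\sqrt g-1)^2\nu<\infty$.
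\medskip

Assumption {\bf LS} covers tempered stable processes and, after normalization of the scale, assumption A0 of \cite{Cle}. A known invertible constant matrix in front of $L$ is removed by a linear change of variables.

For $0<\beta\le1$ and $M>0$, let $\mathcal H^*(\beta,M)$ be the set of $b:\R^d\to\R^d$ such that $|b(x_0)|\le M$ and $|b(x)-b(y)|\le M|x-y|^\beta$ for all $x,y$. Let $\mathcal H(\beta,M)$ be the subset on which $\|b\|_\infty\le M$. We set
$$
\varrho=\frac{\beta-1+\alpha/2}{\alpha}.
$$
For bounded $b$, equation \eqref{E:SDE} under {\bf S} is well posed in law \cite{TTW,CW}. This extends to {\bf LS} by an equivalent change of measure, and to $\mathcal H^*(\beta,M)$ by localization. Constants $C,c>0$ may change from line to line. They never depend on $n$ or $b$, and $n$ is assumed large.

\medskip
{\it The Gaussian experiments.} For any c\`adl\`ag process $J$ independent of $W$, we let $\mathcal G_n[J]$ be the experiment of observing $(J,Z)$, where $Z=Y-J$ and $Y$ solves \eqref{E:Y}. Its likelihood with respect to $b=0$ is
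\begin{equation}\label{E:Girsanov}
\exp\Big(\frac1{\varepsilon_n^2}\int_0^1b(Y_t)\cdot dZ_t-\frac1{2\varepsilon_n^2}\int_0^1|b(Y_t)|^2dt\Big).
\end{equation}
When $J$ is a symmetric pure jump L\'evy process, this is the same as observing $Y$.

We now define the corrected jumps. Fix a smooth radial function $\psi$ with compact support, equal to $1$ near the origin. For $R>0$, let $\mu$ be the Schwartz function with Fourier transform $-|u|^2\psi(Ru)/(2\I)$. It has the form $R^{-d-2}\mu_1(z/R)$, so $|\mu|\le CR^{\alpha-2}\nu$. We fix $R$ so that $|\mu|\le\nu/2$. Let $S^\circ$ be the symmetric pure jump process with L\'evy density $\nu-\mu$. Its characteristic exponent $\Psi^\circ$ satisfies
\begin{equation}\label{E:match}
\Psi^\circ(u)\ge\tfrac12|u|^\alpha\ \text{ for all }u,\qquad \Psi^\circ(u)+\frac{|u|^2}{2\I}=|u|^\alpha\ \text{ for }u\text{ near }0.
\end{equation}
Finally, $S^{(n)}_t=n^{-1/\alpha}S^\circ_{nt}$. The L\'evy density $\nu_n$ of $S^{(n)}$ lies between $\nu/2$ and $3\nu/2$, and converges pointwise to $\nu$. As in Asmussen and Rosi\'nski \cite{AR}, the Brownian motion in $S^{(n)}+\varepsilon_nW$ stands in for part of the small jumps of $S$.

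\medskip
The next lemma is the perturbation argument of Bogdan and Jakubowski \cite{BJ}.

\begin{lem}\label{L:Duhamel}
Let $\Xi$ be the sum of $(S_{t/2})_t$ and of an independent L\'evy process, and let $k_t$ be the density of $\Xi_t$. Let $\|b\|_\infty\le2M$. A solution of $dX=b(X)dt+d\Xi$ started at $x$ has a density $p_t(x,\cdot)$, and for $t\le1$
\begin{gather}
p_t(x,y)=k_t(y-x)-\int_0^t\!\int p_s(x,z)\,b(z)\cdot\nabla k_{t-s}(y-z)\,dz\,ds,\label{E:Duhamel}\\
|p_t(x,y)-k_t(y-x)|\le C\|b\|_\infty t^{1-1/\alpha}k_t(y-x),\label{E:pert}
\end{gather}
with $C$ depending only on $d,\alpha,M$.
\end{lem}

\begin{proof}
The bound $|\nabla k_t|\le Ct^{-1/\alpha}k_t$ follows from \eqref{E:stable} by convolution. For a test function $f$, apply It\^o's formula to $(s,z)\mapsto\E f(z+\Xi_{t-s})$ along $X$. This gives \eqref{E:Duhamel} as an identity between measures, and the right-hand side has a density because $1/\alpha<1$.

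Now iterate \eqref{E:Duhamel}. By the Chapman--Kolmogorov equation, the term of order $j$ is bounded by
$$
\frac{(C\|b\|_\infty t^{1-1/\alpha})^j}{\Gamma(1+j(1-1/\alpha))}\,k_t(y-x).
$$
The total mass of the remainder of order $j$ is bounded by the same coefficient. Summing over $j\ge1$ gives \eqref{E:pert}.
\end{proof}

We deduce a version of the total variation bound of \cite{Cle} that holds for H\"older drifts in any dimension.

\begin{prop}\label{P:Euler}
Assume {\bf S} and $\beta<\alpha/2$. For $b\in\mathcal H(\beta,M)$, the total variation distance between $(X_{i/n})_{i\le n}$ and its Euler scheme with step $1/n$ is at most $Cn^{-\varrho}$.
\end{prop}

\begin{proof}
Let $h=1/n$. Apply Lemma \ref{L:Duhamel} with $\Xi_t=S_t+tb(x)$ and the drift $b-b(x)$. Then $k_h(\cdot-x)$ is the transition density of the scheme, and
$$
|p_h(x,y)-k_h(y-x)|\le C\int_0^h(h-s)^{-1/\alpha}\int k_s(z-x)|b(z)-b(x)|k_{h-s}(y-z)\,dz\,ds.
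$$
We use the Cauchy--Schwarz inequality in $z$ and Minkowski's inequality in $s$:
\begin{align*}
\chi^2\big(p_h(x,\cdot)\,|\,k_h(\cdot-x)\big)^{1/2}&\le C\int_0^h(h-s)^{-1/\alpha}\big(\E|b(x+\Xi_s)-b(x)|^2\big)^{1/2}ds\\
&\le Ch^{1-1/\alpha+\beta/\alpha}.
\end{align*}
By the chain rule, the relative entropy of the two samples is at most $Cnh^{2-2/\alpha+2\beta/\alpha}=Cn^{-2\varrho}$.
\end{proof}

\section{Gaussian approximation of block experiments}\label{S:block}

In this section $1-\alpha/2<\beta<\alpha/2$, so that $0<\varrho<1-1/\alpha$, and $b\in\mathcal H(\beta,M)$. We fix $0<\eta<1-1/\alpha$ and set
$$
m=\lceil n^\eta\rceil,\qquad N=\lfloor n/m\rfloor,\qquad v=\I\,(m-m^{2-2/\alpha}).
$$
Note that $cm\le v\le Cm$. Constants may depend on $\eta$.

A \emph{block model} is a family of laws $(\Pi_\theta)_{\theta\in\R^d}$ on a Euclidean space, with densities $e^{\ell(\theta,u)}$ with respect to a fixed measure, together with a statistic $\Sigma(u)\in\R^d$. We denote by $\Pi_{\theta,\sigma}$ the conditional law given $\Sigma=\sigma$, in the version proportional to $e^{\ell(\theta,\cdot)-\ell(0,\cdot)}\Pi_{0,\sigma}$. We denote by $V(\theta,\sigma)$ the covariance matrix of the score $\nabla_\theta\ell(\theta,\cdot)$ under $\Pi_{\theta,\sigma}$. We require three properties.

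\medskip
{\bf B1} : $\theta\mapsto\nabla_\theta\ell(\theta,u)$ is bounded by $Cm$ and is $Cm$-Lipschitz.

{\bf B2} : under $\Pi_\theta$, $\Sigma-m\theta$ has a fixed density $p$, and $\|p-q_m\|_1\le Ce^{-cm}$.

{\bf B3} : $\|\int V(\theta,\Sigma)\,d\Pi_\theta-v\,\Id\|\le Ce^{-cm}$ for all $\theta$.
\medskip

By {\bf B1} we have $d_{TV}(\Pi_{\theta,\sigma},\Pi_{\theta',\sigma})\le Cm|\theta-\theta'|$, and hence
\begin{equation}\label{E:Vlip}
\|V(\theta,\sigma)\|\le Cm^2,\qquad\|V(\theta,\sigma)-V(\theta',\sigma)\|\le Cm^3|\theta-\theta'|.
\end{equation}

A block model defines an experiment $\mathcal B_n$. One observes $U_0,\dots,U_{N-1}$, where $U_j$ has law $\Pi_{\theta_j}$ given the past, and
\begin{equation}\label{E:skeleton}
\oX_0=x_0,\qquad\theta_j=n^{1/\alpha-1}b(\oX_j),\qquad\oX_{j+1}=\oX_j+n^{-1/\alpha}\Sigma_j,
\end{equation}
with $\Sigma_j=\Sigma(U_j)$. We call $(\oX_j)_{j\le N}$ the \emph{skeleton}.

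We compare $\mathcal B_n$ with an experiment $\mathcal R_n$ that does not depend on the block model. In $\mathcal R_n$ one observes the skeleton \eqref{E:skeleton} with $\Sigma_j=m\theta_j+m^{1/\alpha}s_j$, together with the Gaussian regression
$$
R_j=\theta_j+v^{-1/2}\zeta_j,\qquad 0\le j<N.
$$
The $s_j$ have density $\varphi$, the $\zeta_j$ are standard Gaussian, and all of them are independent.

\begin{thm}\label{T:block}
Under {\bf B1}--{\bf B3}, $\Delta(\mathcal B_n,\mathcal R_n)\le Cm^{13}n^{-\varrho}$. The kernels in both directions leave the skeleton unchanged.
\end{thm}

The proof is given in Section \ref{S:coupling}. We apply the theorem to two models.

\medskip
{\it Model 1.} The observation consists of $m$ independent vectors with density $\varphi(\cdot-\theta)$, and $\Sigma$ is their sum.

{\it Model 2.} The observation is a pair of independent vectors, and $\Sigma$ is their sum. The second has the law of $S^\circ_m$. The first has density $\gamma(\cdot-m\theta)$, where $\gamma$ is proportional to $e^{-\I F/m}$ and
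$$
F(z)=|z|^2/2\ \text{ if }|z|\le m,\qquad F(z)=m|z|-m^2/2\ \text{ if }|z|>m.
$$
The density $\gamma$ is within $Ce^{-cm}$ in $L^1$ of the density $\gamma_0$ of $\mathcal N(0,m\I^{-1}\Id)$. Its tails are modified only to make the score bounded.

\begin{lem}\label{L:models}
Models 1 and 2 satisfy {\bf B1}--{\bf B3}.
\end{lem}

\begin{proof}
Property {\bf B1} follows from the bounds on $\log\varphi$ in Model 1. In Model 2 it follows because $\nabla F$ is bounded by $m$ and is $1$-Lipschitz. The score of $\Sigma$ is the conditional expectation of the full score, so
\begin{equation}\label{E:info}
\int V(\theta,\Sigma)\,d\Pi_\theta=\Cov_{\Pi_\theta}(\nabla_\theta\ell)-m^2\int\frac{\nabla p\,\nabla p^T}{p}.
\end{equation}
In Model 1, $p=q_m$ and the right-hand side equals $v\,\Id$.

Consider Model 2, and let $p_0$ be the convolution of $\gamma_0$ with the law of $S_m^\circ$. By \eqref{E:match} and Fourier inversion, $\|p_0-q_m\|_\infty\le Ce^{-cm}$. For every $r>0$,
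$$
\|p_0-q_m\|_1=2\int(q_m-p_0)^+\le Cr^de^{-cm}+Cmr^{-\alpha}.
$$
Taking $r=e^{c'm}$ with $c'$ small gives {\bf B2}.

The second derivatives of $p$ and $q_m$ are bounded in $L^1$. The inequality $\|\partial_if\|_1\le2\|f\|_1/t+t\|\partial_i^2f\|_1$, valid for all $t>0$, then gives $\|\nabla p-\nabla q_m\|_1\le Ce^{-cm}$. Moreover $|\nabla p|\le Cp$ and $|\nabla q_m|\le Cq_m$, and the map $(w,t)\mapsto ww^T/t$ is Lipschitz on the cone $\{|w|\le Ct\}$. So the last term of \eqref{E:info} is within $Ce^{-cm}$ of its value in Model 1. The first term is $m\I\,\Id+O(e^{-cm})$. This proves {\bf B3}.
\end{proof}

\section{Le Cam distance: rate of convergence and consequences}\label{S:main}

\subsection{The stable case}

\begin{thm}\label{T:main}
Assume {\bf S}, let $d\ge1$, and let $b$ range over $\mathcal H(\beta,M)$.

(i) If $\beta>1-\alpha/2$, then for every $\epsilon>0$
$$
\Delta\big(\mathcal E_n,\mathcal G_n[S^{(n)}]\big)\le C_\epsilon\,n^{-\min(\varrho,\,1-1/\alpha)+\epsilon}.
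$$

(ii) For every $\beta\in(0,1]$ and every symmetric L\'evy process $J$, which may depend on $n$, we have for large $n$
$$
\delta\big(\mathcal E_n,\mathcal G_n[J]\big)\ge c\min(1,n^{-\varrho}).
$$
In particular, $\mathcal E_n$ and $\mathcal G_n[S^{(n)}]$ are asymptotically equivalent if and only if $\beta>1-\alpha/2$.
\end{thm}

Since $\varrho\le1-1/\alpha$ exactly when $\beta\le\alpha/2$, the two exponents agree for $1-\alpha/2<\beta\le\alpha/2$. The condition $\beta>1-\alpha/2$ also appears in Priola's theorem on pathwise uniqueness \cite{Pri}.

\begin{proof}[Proof of (i)]
Since $\mathcal H(\beta,M)\subset\mathcal H(\beta',2M)$ for $\beta'<\beta$, we may assume $\beta<\alpha/2$. Let $t_j=jm/n$.

\underline{The discrete experiment}. By Proposition \ref{P:Euler} we may replace the sample by its Euler scheme. We then freeze the drift on $[t_j,t_{j+1})$ at its value at time $t_j$, for $j<N$, and set it to zero after $t_N$. By \eqref{E:stable} and the chain rule, the relative entropy of the frozen chain with respect to the Euler scheme is at most
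$$
Cn^{2/\alpha-2}\big(n(m/n)^{2\beta/\alpha}+m\big)\le Cm\,n^{-2\varrho}.
$$
The increments after $t_N$ are now ancillary and independent of the others. The remaining increments, multiplied by $n^{1/\alpha}$, form the experiment $\mathcal B_n$ of Model 1.

\underline{The continuous experiment}. We freeze the drift of $Y$ in the same way. For $t\in[t_j,t_{j+1}]$, the vector $n^{1/\alpha}(Y_t-Y_{t_j})$ is a sum of at most $m$ terms with bounded moments of order $2\beta$. By Girsanov's theorem, the relative entropy of the frozen law with respect to the original one is at most
$$
C\varepsilon_n^{-2}\big(m^2n^{-2\beta/\alpha}+m/n\big)\le Cm^2n^{-2\varrho}.
$$
In the frozen experiment, the increments of $Z$ and $J$ over the intervals $[t_j,t_{j+1}]$ are sufficient. Multiplied by $n^{1/\alpha}$, they form the experiment $\mathcal B_n$ of Model 2, with $\gamma_0$ in place of $\gamma$. Replacing $\gamma_0$ by $\gamma$ costs $CNe^{-cm}$.

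\underline{Conclusion}. By Lemma \ref{L:models} and Theorem \ref{T:block}, both experiments are within $Cm^{13}n^{-\varrho}$ of $\mathcal R_n$. It remains to take $\eta$ small. For later use, we note that the resulting kernels preserve the values of the path at the times $t_j$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $P_b$ and $Q_b$ be the laws in $\mathcal E_n$ and $\mathcal G_n[J]$. Since kernels contract total variation, for every $b$ in the class
\begin{equation}\label{E:twopoint}
2\delta(\mathcal E_n,\mathcal G_n[J])\ge d_{TV}(Q_0,Q_b)-d_{TV}(P_0,P_b).
\end{equation}
We use a drift that oscillates faster than the sample can resolve. For a constant $r\ge1$, let
$$
b(x)=\kappa\cos\big(\lambda(x-x_0)\cdot e_1\big)e_1,\qquad\lambda=rn^{1/\alpha},\qquad\kappa=\min\big(\varepsilon_n,\tfrac12M\lambda^{-\beta}\big).
$$
Then $b\in\mathcal H(\beta,M)$. The ratio $s=\kappa/\varepsilon_n\le1$ is of exact order $\min(1,n^{-\varrho})$ when $r$ is fixed.

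A symmetric L\'evy process has a nonnegative characteristic function. So under $Q_0$ the squared cosine has mean at least $1/2$, and $\Lambda=dQ_0/dQ_b$ satisfies
$$
\|\Lambda-1\|^2_{L^2(Q_b)}\ge\KL(Q_0|Q_b)\ge s^2/4.
$$
Under $Q_b$, $\Lambda$ is an exponential martingale whose integrand is bounded by $s$. Burkholder's inequality gives $\|\Lambda-1\|_4\le Cs$. From $\|f\|_1\ge\|f\|_2^3/\|f\|_4^2$ we obtain $d_{TV}(Q_0,Q_b)\ge c_0s$, with an absolute constant $c_0$.

For the discrete experiment, let $h=1/n$ and apply Lemma \ref{L:Duhamel} with $\Xi=S$. In the integral in \eqref{E:Duhamel} we replace $p_s$ by $q_s$, and we bound the error by \eqref{E:pert}. After rescaling,
$$
\Big|\frac{p_h(x,x+h^{1/\alpha}y)}{q_h(h^{1/\alpha}y)}-1\Big|\le\kappa h^{1-1/\alpha}\omega_r(y)+C\big(\kappa h^{1-1/\alpha}\big)^2,
$$
where
$$
\omega_r(y)=\frac1{\varphi(y)}\int_0^1\Big|\int e^{irz\cdot e_1}q_t(z)\,\partial_1q_{1-t}(y-z)\,dz\Big|\,dt.
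$$
The function $\omega_r$ is bounded uniformly in $r$, by \eqref{E:stable}. It tends to zero pointwise as $r\to\infty$, by the Riemann--Lebesgue lemma and dominated convergence. Since $n\kappa^2h^{2-2/\alpha}=s^2/\I$, the chain rule gives
$$
d_{TV}(P_0,P_b)\le Cs\big(\|\omega_r\|_{L^2(\varphi)}+n^{-1/2}\big).
$$
For $r$ and $n$ large this is at most $c_0s/2$, and \eqref{E:twopoint} concludes.
\end{proof}

\subsection{Locally stable noise and uncorrected jumps}

\begin{thm}\label{T:ext}
Assume {\bf LS}, and let $b$ range over $\mathcal H^*(\beta,M)$. Let $L^{(n)}$ be the symmetric pure jump process with L\'evy density $g\nu_n$.

(i) If $\beta>1-\alpha/2$, then $\Delta(\mathcal E_n,\mathcal G_n[L^{(n)}])\to0$.

(ii) If $\beta>2/(2+\alpha)$, then $\Delta(\mathcal E_n,\mathcal G_n[L])\to0$.
\end{thm}

We do not know whether (ii) holds for $1-\alpha/2<\beta\le2/(2+\alpha)$.

\begin{proof}
\underline{Reduction to bounded drifts}. By Gronwall's lemma, the suprema of $|X|$ and $|Y|$ are tight, uniformly in $n$ and $b$. Composing $b$ with the projection on a large ball centered at $x_0$ therefore changes all the laws by a uniformly small amount in total variation. So it suffices to consider $\mathcal H(\beta,M)$, for every $M$.

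\underline{The case $g=1$}. Part (i) is Theorem \ref{T:main}. For (ii), since $2/(2+\alpha)>1-\alpha/2$, it suffices to compare $\mathcal G_n[S]$ with $\mathcal G_n[S^{(n)}]$.

Take independent symmetric pure jump processes $A,A',\Theta^+,\Theta^-$ with L\'evy densities $\nu/2$, $\nu/2-\mu^+$, $\mu^+$, $\mu^-$. Then $J=A+A'+\Theta^+$ has the law of $S$, and $A+A'+\Theta^-$ has the law of $S^\circ$. The difference $\Theta=\Theta^+-\Theta^-$ is a centered square integrable L\'evy process. Write $A_t=B_{T_t}$, with a Brownian motion $B$ and an independent $\alpha/2$-stable subordinator $T$. Let $k=\lceil n^{\alpha/2+\epsilon}\rceil$ and
$$
D_t=\sum_{i\ge1}(\Theta_{ik}-\Theta_{(i-1)k})\frac{T_{t\wedge(i+1)k}-T_{t\wedge ik}}{T_{(i+1)k}-T_{ik}},\qquad J'=A+D+A'+\Theta^-.
$$
Given everything except $B$, adding $D$ on $[0,n]$ is a Cameron--Martin shift of $B$. Its expected energy is
$$
\sum_{1\le i\le n/k}\E\frac{|\Theta_{ik}-\Theta_{(i-1)k}|^2}{T_{(i+1)k}-T_{ik}}\le Cnk^{-2/\alpha}\to0.
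$$
Hence the law of $J'$ on $[0,n]$ approaches that of $S^\circ$ in total variation. Moreover $J'-J=D-\Theta$ satisfies $\E|J'_t-J_t|^2\le Ck$, and $\sup_{t\le n}|J'_t-J_t|\le2\sup_{t\le n}|\Theta_t|=O_\PP(\sqrt n)$.

Rescale time by $1/n$ and space by $n^{-1/\alpha}$. Adjoining $J'$ to $\mathcal G_n[J]$, or $J$ to $\mathcal G_n[J']$, is a randomization that does not involve $b$. Given $(J,J')$, the two laws of $Z$ have drifts $b(Z+J)$ and $b(Z+J')$. Their expected relative entropy is at most
$$
C\varepsilon_n^{-2}n^{-2\beta/\alpha}k^\beta\le Cn^{\frac{2-\alpha}\alpha\left(1-\frac{\beta(2+\alpha)}2\right)+\beta\epsilon}.
$$
This tends to zero if $\epsilon$ is small. The kernels used here move the path $Y$ by $o_\PP(1)$ in supremum norm.

\underline{General $g$}. For symmetric pure jump processes on $[0,1]$, the squared Hellinger distance between the laws is at most the squared Hellinger distance between the L\'evy measures (see \cite[Section 33]{Sato}). The laws of $X$ and $Y$ are obtained from those for $g=1$ by multiplying by the density of the noise. Since $\nu_n\le3\nu/2$, we may approximate $\sqrt g-1$ in $L^2(\nu)$. So we assume that $g$ is continuous, positive, and equal to $1$ outside a compact subset of $\R^d\setminus\{0\}$.

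The density of the noise is then the product of the values of $g$ at the jumps of the path, multiplied by a constant that converges to $c_g=\exp(-\int(g-1)\nu)$. These densities are bounded in $L^2$. For a path $y$, set
$$
\Phi(y)=c_g\prod_{j<N}g(y_{t_{j+1}}-y_{t_j}).
$$
For any $\delta>0$, the number of jumps larger than $\delta$ is tight, and with probability tending to one they lie in distinct intervals $(t_j,t_{j+1}]$, $j<N$. The rest of the path has increments at most $C\delta$ over all these intervals, with probability tending to one. Since $\log g$ is uniformly continuous and vanishes near $0$, the density and $\Phi$ differ by $o_\PP(1)$, uniformly in $b$, in each of the experiments. For the same reason, $\Phi$ changes by $o_\PP(1)$ when the skeleton is moved by $o_\PP(1)$.

Let $K$ be one of the kernels built for $g=1$, with $\sup_bd_{TV}(KP_b,Q_b)\to0$. For fixed $a>0$, the last remark shows that $K((\Phi\wedge a)P_b)-(\Phi\wedge a)Q_b$ tends to zero in total variation, uniformly in $b$. Letting $a\to\infty$ and using the $L^2$ bound on the densities proves both statements.
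\end{proof}

\subsection{Minimax rate on a fixed time interval}

\begin{cor}\label{C:minimax}
Assume {\bf S} and $1-\alpha/2<\beta\le1$. Let $D=\min(d,\alpha)$ and
$$
r_n=n^{-\frac{(2-\alpha)\beta}{\alpha(2\beta+D)}},\qquad
\pi_n(a)=\inf_{\hat b}\sup_{b\in\mathcal H(\beta,M)}P_b\big(|\hat b-b(x_0)|>ar_n\big),
$$
where $\hat b$ runs over the randomized estimators in $\mathcal E_n$. Then $\limsup_n\pi_n(a)\to0$ as $a\to\infty$, and $\liminf_n\pi_n(a)>0$ for some $a>0$.
\end{cor}

\begin{proof}
By Theorem \ref{T:main} we may work in $\mathcal G_n[S^{(n)}]$. Let $h=\varepsilon_n^{2/(2\beta+D)}$, so that $h^\beta$ is a constant multiple of $r_n$. Let $T(\tau)=\int_0^\tau1_{\{|Y_t-x_0|\le h\}}dt$. Lemma \ref{L:Duhamel} applies to $\Xi=S^{(n)}+\varepsilon_nW$, and $k_t\le Ct^{-d/\alpha}$. Therefore
$$
\E T(1)\le C\int_0^1\min(1,h^dt^{-d/\alpha})\,dt\le Ch^D.
$$
For the lower bound, take $b(x)=ch^\beta(1-|x-x_0|/h)^+e_1$ with $c$ small. By \eqref{E:Girsanov}, $\KL(Q_0|Q_b)\le Cc^2$, and the two-point argument applies.

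For the upper bound, take $\hat b=T(1)^{-1}\int_0^11_{\{|Y_t-x_0|\le h\}}dZ_t$. Its error is at most $Mh^\beta+\varepsilon_nO_\PP(h^{D/2})/T(1)$. So it suffices to prove $h^D/T(1)=O_\PP(1)$, uniformly in $b$.

If $d\ge2$, then $\nu_n\le3\nu/2$ and $\varepsilon_nh^{\alpha/2}\le h$. Hence $Y$ stays within $h$ of $x_0$ up to time $\delta h^\alpha$, with probability close to one when $\delta$ is small.

If $d=1$, let $\tau_n\to0$ with $n\tau_n\to\infty$ and $h\tau_n^{-1/\alpha}\to0$. By \eqref{E:match}, $t^{1/\alpha}k_t(t^{1/\alpha}\cdot)\to\varphi$ uniformly as $nt\to\infty$. The Markov property, \eqref{E:pert} and dominated convergence give, for every $j$ and uniformly in $b$,
$$
\E\Big(\frac{T(\tau_n)}{2h\tau_n^{1-1/\alpha}}\Big)^j\longrightarrow\frac{j!\,\big(\varphi(0)\Gamma(1-1/\alpha)\big)^j}{\Gamma(1+j(1-1/\alpha))}.
$$
These are the moments of a scaled Mittag-Leffler law, which is determined by its moments and has no atom at $0$. So $h\tau_n^{1-1/\alpha}/T(1)=O_\PP(1)$. As $\tau_n$ may decrease arbitrarily slowly, the claim follows.
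\end{proof}

\section{Dyadic coupling and proof of Theorem \ref{T:block}}\label{S:coupling}

We use two classical inequalities for $G=\mathcal N(0,\sigma^2\Id)$ and a law $P$ with a smooth positive density. The logarithmic Sobolev inequality \cite{Gro} states that
$$
\KL(P|G)\le\frac{\sigma^2}2\int\Big|\nabla\log\frac{dP}{dG}\Big|^2dP.
$$
Talagrand's inequality \cite{Tal} states that the map $\mathcal T$ sending $P$ to $G$ by successive conditional quantile transforms satisfies
$$
\int|\mathcal T(x)-x|^2dP\le2\sigma^2\,\KL(P|G).
$$

\subsection{A functional coupling}

We begin with an entropic central limit theorem. Its proof uses an exchangeable pair together with Gaussian smoothing, as in Bonis \cite{Bon}.

\begin{lem}\label{L:CLT}
Let $\xi_1,\dots,\xi_k$ be independent centered vectors with $|\xi_j|\le K$, where $K\ge1$, and $\|\sum_j(\Cov\,\xi_j-\Id)\|\le K^2\sqrt k$. Let $\zeta$ be an independent standard Gaussian vector and $T=\sum_j\xi_j+\sqrt k\,\zeta$. Then
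$$
\KL\big(\mathrm{Law}(T)\,|\,\mathcal N(0,2k\,\Id)\big)\le CK^6/k,
$$
with $C$ depending only on $d$.
\end{lem}

\begin{proof}
Let $\xi=\sum_j\xi_j$. If $k\le K^2$, convexity bounds the entropy by $C+\E|\xi|^2/(4k)\le CK^4/k$.

Assume $k>K^2$. Let $(\xi'_j)$ be an independent copy of $(\xi_j)$, and set
$$
u_j=\xi_j'-\xi_j,\qquad E_j=\exp\big(u_j\cdot\zeta/\sqrt k-|u_j|^2/(2k)\big).
$$
For a bounded function $\phi$, shifting $\zeta$ and then exchanging $\xi_j$ with $\xi'_j$ gives
$$
\E[u_jE_j\phi(T)]=\E[u_j\phi(T+u_j)]=-\E[u_j\phi(T)]=\E[\xi_j\phi(T)].
$$
Hence $\E[\xi\,|\,T]=\frac12\E[\sum_ju_j(E_j-1)\,|\,T]$.

The density $f$ of $T$ satisfies $\nabla\log f(T)=-\E[\zeta\,|\,T]/\sqrt k$. Therefore
$$
\nabla\log f(T)+\frac T{2k}=\frac1{2k}\E[\xi-\sqrt k\,\zeta\,|\,T]=\frac1{2k}\E[\Gamma_1+\Gamma_2\,|\,T],
$$
where
$$
\Gamma_1=\frac1{\sqrt k}\sum_j\big(\tfrac12u_ju_j^T-\Id\big)\zeta,\qquad
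\Gamma_2=\frac12\sum_ju_j\Big(E_j-1-\frac{u_j\cdot\zeta}{\sqrt k}\Big).
$$
The matrices $\frac12u_ju_j^T$ are independent, bounded by $2K^2$, and have mean $\Cov\,\xi_j$. So $\|\Gamma_1\|_2\le CK^2$. Given $u_j$, the last bracket has second moment $e^{a}-1-a\le Ca^2$, where $a=|u_j|^2/k\le4$. So $\|\Gamma_2\|_2\le CK^3$. The logarithmic Sobolev inequality with $\sigma^2=2k$ finishes the proof.
\end{proof}

A \emph{dyadic interval} is a set $\{i2^r,\dots,(i+1)2^r-1\}$. For $f=(f_0,\dots,f_{k-1})\in(\R^d)^k$, let
$$
[f]^2=\max_j|f_j|^2+\sum_B\max_{i,j\in B}|f_i-f_j|^2,
$$
where $B$ runs over the dyadic intervals contained in $\{0,\dots,k-1\}$.

The next result is a mean square relative of the functional Hungarian construction of Grama and Nussbaum \cite{GN2}. We need it for vectors, for discontinuous $f$, and without any regularity of the laws. The dyadic scheme is that of Koml\'os, Major and Tusn\'ady \cite{KMT}. The idea of smoothing with the variables that have already been replaced goes back to Sakhanenko \cite{Sak}.

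\begin{prop}\label{P:coupling}
Let $k=2^p$ and $K\ge1$. Let $\xi_0,\dots,\xi_{k-1}$ be independent centered vectors with $|\xi_j|\le K$. Assume that for every arithmetic progression $A\subset\{0,\dots,k-1\}$,
\begin{equation}\label{E:cov}
\Big\|\sum_{j\in A}(\Cov\,\xi_j-\Id)\Big\|\le K^2\sqrt{|A|}.
\end{equation}
Then $(\xi_j)$ can be coupled with independent standard Gaussian vectors $(\zeta_j)$ in such a way that, for all $f$,
$$
\Big\|\sum_jf_j\cdot(\xi_j-\zeta_j)\Big\|_2\le CK^3(p+1)^2\,[f],
$$
with $C$ depending only on $d$.
\end{prop}

\begin{proof}
We argue by induction on $p$. For $p=0$, any coupling gives the constant $2K$.

Let $p\ge1$. By induction, couple the even terms $(\xi_{2i})$ with Gaussian vectors $(\zeta_i')$, independently of the odd terms. The sequence $f^e=(f_{2i})$ satisfies $[f^e]\le[f]$. The vectors $\upsilon_i=\zeta'_i+\xi_{2i+1}$, $i<k/2$, are independent, and each has a Gaussian component.

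For a dyadic interval $B\subset\{0,\dots,k/2-1\}$, let $T_B=\sum_{i\in B}\upsilon_i$. If $B$ has halves $B'$ and $B''$, let $D_B=T_{B'}-T_{B''}$. Lemma \ref{L:CLT} applies to the independent sums $T_{B'}$ and $T_{B''}$. Under the corresponding Gaussian laws, $T_B$ and $D_B$ would be independent with law $\mathcal N(0,2|B|\Id)$. The chain rule thus gives
$$
\E\,\KL\big(\mathrm{Law}(D_B\,|\,T_B)\,\big|\,\mathcal N(0,2|B|\Id)\big)\le CK^6/|B|.
$$
Let $D^*_B$ be the image of $D_B$ under the map $\mathcal T$ that sends this conditional law to $\mathcal N(0,2|B|\Id)$. Let $T^*$ be the analogous image of the total sum $T$, with law $\mathcal N(0,k\,\Id)$. By Talagrand's inequality,
$$
\E|D_B-D_B^*|^2\le CK^6,\qquad\E|T-T^*|^2\le CK^6.
$$

Let $\mathcal F_r$ be generated by the sums $T_B$ with $|B|=2^r$. Given $\mathcal F_r$, the $D_B$ with $|B|=2^r$ are independent, and each has its conditional law given $T_B$. So the corresponding $D_B^*$ are independent Gaussian vectors, independent of $\mathcal F_r$. On the other hand, $T^*$ and the $D_B^*$ with $|B|>2^r$ are $\mathcal F_r$-measurable. Hence all the starred variables are independent. They are therefore the total sum and the dyadic differences of a sequence $(G_i)$ of independent $\mathcal N(0,2\,\Id)$ vectors.

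Write $\bar f^e$ for the average of $f^e$, and $\bar f^e_B$ for its average on $B$. The Haar expansion reads
$$
\sum_if_{2i}\cdot(\upsilon_i-G_i)=\bar f^e\cdot(T-T^*)+\frac12\sum_B(\bar f^e_{B'}-\bar f^e_{B''})\cdot(D_B-D_B^*).
$$
For intervals of the same length, the errors $D_B-D_B^*$ are centered and independent, because they are functions of disjoint sets of the $\upsilon_i$. Each length thus contributes at most $CK^3[f]$ in $L^2$, and the whole sum has norm at most $CK^3p\,[f]$.

Finally, using fresh randomness, split $G_i=\zeta_{2i}+\zeta_{2i+1}$ into independent standard Gaussian vectors. Then
\begin{align*}
\sum_jf_j\cdot(\xi_j-\zeta_j)={}&\sum_if_{2i}\cdot(\xi_{2i}-\zeta_i')+\sum_if_{2i}\cdot(\upsilon_i-G_i)\\
&+\sum_i(f_{2i+1}-f_{2i})\cdot(\xi_{2i+1}-\zeta_{2i+1}).
\end{align*}
The last sum has norm at most $2K[f]$, as one sees by treating the $\xi$ and the $\zeta$ separately. So the constant increases by at most $CK^3p$ from $p-1$ to $p$.
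\end{proof}

\subsection{Proof of Theorem \ref{T:block}}

Since $\theta_j$ is a function of $\Sigma_0,\dots,\Sigma_{j-1}$, the law of the observations in $\mathcal B_n$ factorizes. Given the whole skeleton, the $U_j$ are independent with laws $\Pi_{\theta_j,\Sigma_j}$. By {\bf B2} we may, at a cost $CNe^{-cm}$, give the skeleton the law it has in $\mathcal R_n$, while keeping these conditional laws. We do so from now on. It remains to compare the two experiments conditionally on the skeleton.

Let $\vartheta=Mn^{1/\alpha-1}$. Then $|\theta_j|\le\vartheta\le1/m$ for large $n$.

\medskip
{\bf Step 1: oscillations.} For a dyadic interval $B\subset\{0,\dots,N-1\}$, set
$$
w_B=\vartheta\max_{i,j\in B}|\oX_i-\oX_j|^\beta,\qquad\mathcal D=\vartheta^2\log n+\sum_Bw_B^2.
$$
These quantities are observable, and $w_B$ bounds the oscillation of $(\theta_j)$ on $B$. Since $2\beta<\alpha$, we have $\E w_B^2\le C\vartheta^2(m|B|/n)^{2\beta/\alpha}$. There are at most $n/(mk)$ intervals of length $k$. Summing the resulting geometric series over $k=2^r$ gives
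\begin{equation}\label{E:D}
\E\mathcal D\le C\vartheta^2\big(\log n+n^{1-2\beta/\alpha}\big)\le Cn^{-2\varrho}.
\end{equation}

\medskip
{\bf Step 2: groups and centers.} Call a dyadic interval $I\subset\{0,\dots,N-1\}$ \emph{flat} if $|I|w_I^2\le1$. Singletons are flat, so the maximal flat intervals partition $\{0,\dots,N-1\}$. For each of them let
$$
u_I=\min\big(\vartheta,\,m^2|I|^{-1/2}\big).
$$
If $u_I=\vartheta$, set $c_I=0$. Otherwise $|I|>m^4$, and we let $c_I$ be the coordinatewise median of $(\Sigma_j/m)_{j\in I}$.

Split $I$ into dyadic \emph{groups} $G$ of equal length, as large as possible subject to
\begin{equation}\label{E:snr}
m^2u_I^2\,|G|\le1.
\end{equation}
This is possible because $mu_I\le1$. There are at most $\max(1,2m^2u_I^2|I|)\le2m^6$ groups in $I$. We set $u_G=u_I$ and $c_G=c_I$.

If the parent $B$ of $I$ is contained in $\{0,\dots,N-1\}$, then $B$ is not flat, and $|I|^{-1}\le2w_B^2$. Among the remaining intervals $I$ there is at most one of each length, and for these we use $u_I\le\vartheta$. It follows that
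\begin{equation}\label{E:sumu}
\sum_Gu_G^2\le2m^6\sum_Iu_I^2\le Cm^{10}\mathcal D.
\end{equation}

\medskip
{\bf Step 3: the kernels.} Fix the skeleton and a group $G$, and write $c=c_G$. Under the reference law $\bigotimes_{j\in G}\Pi_{c,\Sigma_j}$, let $\xi_j$ be the centered version of $v^{-1/2}\nabla_\theta\ell(c,U_j)$. These vectors are independent, $|\xi_j|\le m^2$, and $\Cov\,\xi_j=V(c,\Sigma_j)/v$. Call $G$ \emph{admissible} if they satisfy \eqref{E:cov} with $K=m^2$. This property depends only on the skeleton.

For an admissible group, Proposition \ref{P:coupling} provides a joint law $\mathbb Q_G$ of $(U_j)_{j\in G}$ and $(R_j)_{j\in G}$, where $R_j=c+v^{-1/2}\zeta_j$. Its marginals are the laws in the two conditional experiments when all the $\theta_j$ are equal to $c$.

The kernel from $\mathcal B_n$ to $\mathcal R_n$ keeps the skeleton. Independently for each admissible group, it draws $(R_j)_{j\in G}$ from the conditional law of $\mathbb Q_G$ given $(U_j)_{j\in G}$. The reverse kernel uses the other conditional law. On groups that are not admissible, both kernels draw from the reference laws. The construction uses only conditional laws and quantile transforms, so it is measurable in the skeleton. It does not involve $b$.

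\medskip
{\bf Step 4: a likely event.} Let $\Omega_b$ be the event on which the following two properties hold.
\begin{itemize}
\item For every dyadic $I$ with $|I|\ge m^2$, each coordinate of the median of $(s_j)_{j\in I}$ is at most $m|I|^{-1/2}$ in absolute value.
\item For every arithmetic progression $A$, $\|\sum_{j\in A}(V(\theta_j,\Sigma_j)-v\,\Id)\|\le m^3\sqrt{|A|}$.
\end{itemize}
For the first property we use Hoeffding's inequality. The coordinates of $s_j$ are symmetric, with a positive continuous density. For the second we use Azuma's inequality. The terms are bounded by $Cm^2$, and by {\bf B2} and {\bf B3} their conditional means given the past are $O(e^{-cm})$. A union bound gives $\PP(\Omega_b^c)\le Cn^3e^{-cm^2}$.

We now work on $\Omega_b$. For $j\in G$, set $f_j=\theta_j-c_G$. We claim that
\begin{equation}\label{E:f}
|f_j|\le u_G.
\end{equation}
This is clear if $u_G=\vartheta$. Otherwise, recall that $\Sigma_i/m=\theta_i+m^{1/\alpha-1}s_i$. By monotonicity of the median, each coordinate of $f_j$ is at most $w_I+m|I|^{-1/2}\le(1+m)|I|^{-1/2}$ in absolute value, and \eqref{E:f} follows.

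By \eqref{E:Vlip}, \eqref{E:snr} and \eqref{E:f}, every progression $A\subset G$ satisfies
$$
\Big\|\sum_{j\in A}\Big(\frac{V(c_G,\Sigma_j)}v-\Id\Big)\Big\|\le\frac{m^3\sqrt{|A|}+Cm^3u_G|A|}v\le Cm^2\sqrt{|A|}.
$$
So all the groups are admissible on $\Omega_b$.

\medskip
{\bf Step 5: comparison of likelihoods.} We follow Nussbaum's method \cite{Nus} of comparing likelihood ratios on a common probability space. Fix a skeleton in $\Omega_b$ and a group $G$. Expectations and norms now refer to $\mathbb Q_G$. Let $\Lambda_1$ be the centered version of $\sum_{j\in G}\big(\ell(\theta_j,U_j)-\ell(c,U_j)\big)$, and let $\Lambda_2=\sqrt v\sum_{j\in G}f_j\cdot\zeta_j$.

The true conditional laws of $(U_j)_{j\in G}$ and $(R_j)_{j\in G}$ have densities $e^{\Lambda_1}/\E e^{\Lambda_1}$ and $e^{\Lambda_2}/\E e^{\Lambda_2}$ with respect to the marginals of $\mathbb Q_G$. The Hellinger distance decreases under marginalization. So on this group the Hellinger error of either kernel is at most
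$$
H_G=\Big\|\frac{e^{\Lambda_1/2}}{\|e^{\Lambda_1/2}\|_2}-\frac{e^{\Lambda_2/2}}{\|e^{\Lambda_2/2}\|_2}\Big\|_2\le2\,\|e^{\Lambda_1/2}-e^{\Lambda_2/2}\|_2.
$$
The inequality holds because both normalizing norms are at least $1$, by Jensen's inequality.

By {\bf B1}, \eqref{E:snr}, \eqref{E:f} and Hoeffding's lemma, $\E e^{t\Lambda_i}\le e^{Ct^2}$ for all $t$ and $i=1,2$. On the event $\{\max_ie^{\Lambda_i}\le m\}$ we have $(e^{\Lambda_1/2}-e^{\Lambda_2/2})^2\le m(\Lambda_1-\Lambda_2)^2/4$. By Markov's inequality, the complement contributes less than any negative power of $m$. Hence
$$
H_G^2\le m\,\|\Lambda_1-\Lambda_2\|_2^2+Cn^{-4}.
$$

By {\bf B1} and Taylor's formula, $\Lambda_1-\sqrt v\sum_jf_j\cdot\xi_j$ is a sum of independent centered terms, bounded by $Cm|f_j|^2$. Its variance is at most $Cm^2|G|u_G^4\le Cu_G^2$. Since $c_G$ is constant on $G$, we also have $[f]^2\le u_G^2+\sum_{B\subset G}w_B^2$. Proposition \ref{P:coupling} gives
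$$
\|\Lambda_1-\Lambda_2\|_2^2\le Cv\,m^{12}(\log n)^4\,[f]^2+Cu_G^2\le Cm^{14}\Big(u_G^2+\sum_{B\subset G}w_B^2\Big).
$$

The groups are conditionally independent, so the total squared Hellinger error is at most $\sum_GH_G^2$. By \eqref{E:sumu}, on $\Omega_b$,
$$
\sum_GH_G^2\le Cm^{25}\mathcal D+Cn^{-3}.
$$
We integrate over the skeleton and use \eqref{E:D}. Uniformly in $b$, the total variation error of each kernel is at most
$$
CNe^{-cm}+\PP(\Omega_b^c)+\big(Cm^{25}\,\E\mathcal D+Cn^{-3}\big)^{1/2}\le Cm^{13}n^{-\varrho}.
$$
This proves Theorem \ref{T:block}. \qed

\end{document}
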